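# The number of relations of a monomial algebra defined by Lyndon words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gateva-Ivanova and Fløystad proved that a monomial algebra defined by Lyndon words, with polynomial growth of degree $d$, has between $d-1$ and $\binom d2$ defining relations. We find the sharp form of both bounds for algebras with $g$ generators. The minimum is exactly $\binom g2+d-g$. For fixed $g\ge2$, and more generally for $g=o(d)$, the maximum is $(\varphi^{-2}+o(1))\binom d2$, where $\varphi$ is the golden ratio. We also classify the presentations with $d-1$ relations.

## 1. Introduction

Let $K$ be a field and $X=\{x_1<\dots<x_g\}$ an alphabet with $g\ge2$. Let $W$ be a set of Lyndon words of length at least 2, none of which is a factor of another. Put $\mathcal A=K\langle X\rangle/(W)$. The Lyndon words with no factor in $W$ are the *atoms*, and $N$ denotes the set of atoms.

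### Previous results

Gateva-Ivanova and Fløystad [GF, Theorems A and B] proved that $\mathcal A$ has polynomial growth of degree $d$ if and only if $|N|=d$. In that case $\mathcal A$ has global dimension $d$ and
$$d-1\le |W|\le \binom d2. \tag{1}$$
Equality holds on the right exactly when $d=g$.

Zhou and Lu [ZL, Corollary 2.5] obtained the same bounds for a set that contains $W$. Gateva-Ivanova [GI, Theorem I] extended the upper bound to all monomial algebras of finite global dimension and polynomial growth. She also determined the case $|W|=d-1$ under an additional connectedness hypothesis on $N$. There the only solution, up to symmetry, is $N=\{x,xy,\dots,xy^{d-2},y\}$ [GI, Theorem III].

To my knowledge, no upper bound with leading term smaller than $d^2/2$ was known, even for $g=2$.

### New results

Throughout, put
$$\varphi=\frac{1+\sqrt5}2,\qquad c=\frac1{2\varphi^2}=\frac{3-\sqrt5}{4}=0.19098\ldots$$

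**Theorem 1.** *Suppose that $\mathcal A$ has $g$ generators and polynomial growth of degree $d$.*

1. *We have $|W|\le c\,d^2+(g+5)d$.*
2. *The constant $c$ is optimal for every $g$. For all $d\ge g\ge2$ there is such an algebra with $|W|\ge c(d-g)^2-O(d^{3/2})$, where the implied constant is absolute.*
3. *We have*
$$\binom g2+d-g\ \le\ |W|\ \le\ \binom d2-\frac{(d-g)(d-g+3)}4 .$$
*The lower bound is attained for all $d\ge g\ge 2$.*

Thus the maximum of $|W|$ is $cd^2+O(gd+d^{3/2})$. For $g=o(d)$ this is asymptotically a fraction $\varphi^{-2}\approx0.382$ of the upper bound in (1). Part 3 improves that upper bound whenever $d>g$, and improves the lower bound whenever $g>2$. We do not determine the maximum when $g$ is proportional to $d$.

The bounds also apply to the size of the reduced degree-lexicographic Gröbner basis of any algebra whose set of leading words is such a $W$. This includes the enveloping algebras of $d$-dimensional Lie algebras with $g$ linearly independent generators [LR].

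The *Christoffel tree* [BLRS] has root $(x,y)$, and the children of a node $(u,v)$ are $(u,uv)$ and $(uv,v)$. A *path set* is a set $\{x,y,u_1v_1,\dots,u_mv_m\}$, where $(u_1,v_1),\dots,(u_m,v_m)$ is a downward path starting at the root. The next theorem removes the connectedness hypothesis from the classification in [GI].

**Theorem 2.** *Let $d\ge3$. Then $|W|=d-1$ if and only if $X=\{x<y\}$ and $N$ is a path set. There are exactly $2^{d-3}$ such sets.*

The main work is Theorem 1(1). Reading the atoms in decreasing order gives a process on a stack, and all but $gd$ of the relations pair an atom with an element of the current stack. Section 3 bounds the number of such pairs abstractly. Section 4 applies this bound to Lyndon words, and Section 5 gives the matching construction.

## 2. Lyndon words

Words are ordered lexicographically, a proper prefix being smaller than the word. A nonempty word is *Lyndon* if it is smaller than all its proper nonempty suffixes. In particular it has no *border*, that is, no proper nonempty prefix which is also a suffix.

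We write $w^-$ for $w$ without its last letter. For $|w|\ge2$, let $l(w)$ be the longest proper Lyndon prefix of $w$, and let $r(w)$ be its smallest proper nonempty suffix. The word $r(w)$ is Lyndon.

Call a finite set of Lyndon words *closed* if it contains $X$ and all Lyndon factors of its members. An *obstruction* of a closed set is a Lyndon word outside the set whose proper Lyndon factors all lie in the set. The finite sets of atoms are exactly the closed sets $N$, and $W$ is the set of obstructions of $N$ [GF, Proposition 5.1].

We use three known facts.

- **(L1)** [Lo, §5.1] If $u<v$ are Lyndon, then $uv$ is Lyndon and $u<uv<v$. Every word is uniquely a nonincreasing product of Lyndon words.
- **(L2)** (Duval [D]) Let $u$ be Lyndon, let $pa$ be a prefix of $u^\infty=uuu\cdots$, and let $a<b$ be letters. Then $pb$ is Lyndon, and $l(pb)=u$ if $|p|\ge|u|$. Conversely, every Lyndon word $w$ with $|w|\ge2$ has this form, with $u=l(w)$ and $|p|\ge|u|$.
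- **(L3)** [GF, Lemma 5.2; ZL, Proposition 2.4] If $u<v$ are neighbours in the ordered set $N$, then $uv\in W$. These $d-1$ products are distinct.

**Lemma 3.** *Let $|v|\ge2$ and $v^-<u<v$. Then $u=v^-aq$, where $a$ is a letter smaller than the last letter of $v$. Moreover $r(u)<r(v)$.*

*Proof.* The first assertion follows from the definition of the order. Write $v=v^-b$ and $r(v)=pb$, where $p$ is a proper, possibly empty, suffix of $v^-$. Then $paq$ is a proper suffix of $u$, so $r(u)\le paq<pb$. ∎

Fix a closed set $N$. For $u\in N$ define
$$S(u)=\{v\in N:\ |v|\ge2,\ v^-<u<v\},$$
$$U(u)=\{w\in N\cup W:\ |w|\ge2,\ l(w)=u\}.$$
By Lemma 3, $S(u)$ is empty when $u$ is a letter.

**Lemma 4.** *Let $u\in N$.*

*(a) If $v\in S(u)$, then $S(v)=\{v'\in S(u):v'>v\}$, and $v\in S(t)$ for every atom $t$ with $u\le t<v$.*

*(b) Every $w\in U(u)$ equals $uv$, where $v$ is a letter greater than $u$, or $v\in S(u)$, or $v\in U(u)\cap N$. If $v\in S(u)$, then $l(uv)=u$.*

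*(c) The sets $U(u)$ and $S(u)$ are disjoint, and $r$ maps their union injectively into the set of atoms greater than $u$.*

*Proof.* (a) If $v'\in S(v)$, then $v'^-$ is a proper prefix of $v$. Hence $v'^-\le v^-<u<v'$, so $v'\in S(u)$. The remaining assertions are immediate.

(b) By (L2), $w=u^kpb$, where $k\ge1$, $pa$ is a prefix of $u$, and $a<b$. The word $v=u^{k-1}pb$ is Lyndon by (L2), so it is an atom. If $k\ge2$, then $l(v)=u$. If $k=1$, then $v$ is a letter greater than $u$ or belongs to $S(u)$. The last assertion follows from Lemma 3 and (L2).

(c) Every element of the union exceeds $u$, so its image under $r$ is an atom exceeding $u$. By Lemma 3, injectivity follows if $w'^-<w$ for all $w<w'$ in the union. There are three cases.

- If both words lie in $S(u)$, use (a).
- If $w\in U(u)$ and $w'\in S(u)$, then $w$ begins with $u$, so Lemma 3 gives $w'^-<w<w'$. In particular, all of $U(u)$ lies strictly below all of $S(u)$.
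- If both lie in $U(u)$, write $w=pb$ and $w'=p'b'$ as in (L2). The inequality $|p|<|p'|$ would give $w>w'$. So $p'$ is a prefix of $p$, and $p'<w$. ∎

**Proof of the upper bound in Theorem 1(3).** Let $n(u)$ be the number of atoms greater than $u$, and $g(u)$ the number of letters greater than $u$. Lemma 4(b) and (c) give
$$|U(u)\cap W|\le g(u)+|S(u)|,\qquad |U(u)|+|S(u)|\le n(u).$$
Hence $2|U(u)\cap W|+|U(u)\cap N|\le n(u)+g(u)$.

Put $m=d-g$. The smallest atom is $x_1$, so the $i$-th smallest non-letter atom exceeds at least $i$ atoms. Therefore $\sum_u g(u)\le\binom d2-\binom{m+1}2$. Summing over $u$ gives
$$2|W|+m\le 2\binom d2-\binom{m+1}2,$$
which is the required bound. ∎

## 3. An extremal theorem for stacks

This section does not involve words.

**Definition.** A *stack system* is a finite totally ordered set $I$ together with the following data for each $s\in I$:

- a set $S(s)\subseteq I_{<s}$;
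- an initial segment $P(s)$ of $I$, contained in $I_{<s}$;
- a set $B(s)\subseteq S(s)\cap P(s)$;
- an injection $\gamma_s:B(s)\to P(s)\setminus S(s)$.

Put
$$A(s)=S(s)\setminus P(s),\qquad F(s)=A(s)\sqcup B(s),\qquad f(s)=|F(s)|.$$
The data must satisfy four axioms.

- **(S1)** If $v\in S(s)$, then $S(v)=S(s)\cap I_{<v}$, and $v\in S(t)$ whenever $v<t\le s$.
- **(S2)** $|P(s)\setminus S(s)|\ge f(s)$.
- **(S3)** If $v\in B(s)$, then $\gamma_s(v)\in S(t)$ for every $t\in P(s)$ with $t>\gamma_s(v)$. Moreover $A(\gamma_s(v))\subseteq I_{\ge v}$.
- **(S4)** If $v\in S(s)$, then the images of $\gamma_v$ and $\gamma_s$ are disjoint.

The *weight* of the system is $e(I)=\sum_{s\in I}f(s)$.

**Theorem 5.** *A stack system with $n$ elements has weight at most $cn^2+5n$.*

Identify $I$ with $[n]=\{1,\dots,n\}$. A *stack* is a set of the form $S(s)$ or $S(s)\cup\{s\}$. The *height* of an element $v$ is $|S(v)|$. By (S1), the elements of a stack, in increasing order, have heights $0,1,2,\dots$

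**Lemma 6.** *Let $\Sigma$ be a stack.*

*(a) If $v\in\Sigma$ has height $j$, then $|A(v)|\le|[j]\setminus\Sigma|$.*

*(b) We have $\sum_{v\in\Sigma}|B(v)|\le n$.*

*Proof.* (a) The set $P(v)$ contains exactly $j-|A(v)|$ elements of $\Sigma$. By (S2) it contains at least $|A(v)|$ other elements. So $[j]\subseteq P(v)$, and $[j]$ contains at most $j-|A(v)|$ elements of $\Sigma$.

(b) By (S1) and (S4), the injections $\gamma_v$ for $v\in\Sigma$ have pairwise disjoint images. ∎

Call $T\subseteq I$ *admissible* if $I_{<t}\setminus T\subseteq S(t)$ for every $t\in T$.

**Lemma 7.** *Let $T$ be admissible, with $z$ elements. Intersecting all the data with $T$ makes $T$ a stack system, and*
$$\sum_{t\in T}f(t)=e(T)+\sum_{t\in T}t-\frac{z(z+1)}2-\mu(T).$$
*Here $\mu(T)$ is the number of pairs $v<t$ with $t\in T$ and $v\notin T\cup F(t)$.*

*Proof.* For $t\in T$, admissibility gives $P(t)\setminus S(t)\subseteq T$. Hence $\gamma_t$ takes values in $T$, and (S2) is preserved. The other axioms are preserved by intersection.

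There are $\sum_{t\in T}t-z(z+1)/2$ pairs $v<t$ with $t\in T$ and $v\notin T$. Exactly $\sum_{t\in T}f(t)-e(T)$ of them satisfy $v\in F(t)$. ∎

**Proof of Theorem 5.** We use induction on $n$, and may assume that the weight is positive. Let $M=\max f$. For $V\subseteq I$ define the deficit
$$\Delta(V)=\sum_{t\in V}\bigl(M-f(t)\bigr),$$
a sum of nonnegative terms. Put $\kappa=\frac32-c=\frac{3+\sqrt5}4$, so that $4\kappa c=1$. It suffices to prove
$$\Delta(I)\ge\kappa M^2-5n, \tag{2}$$
because then
$$e(I)=Mn-\Delta(I)\le Mn-\kappa M^2+5n\le \frac{n^2}{4\kappa}+5n=cn^2+5n.$$

*Set-up.* Choose $s$ with $f(s)=M$, and put
$$P=P(s),\quad O=S(s)\cap P,\quad \delta=|O|,\quad a=|A(s)|,\quad b=|B(s)|.$$
Then $M=a+b$, $\delta\ge b$ and $|S(s)|=\delta+a$. By (S2), $|P|\ge\delta+M$. Consequently $n\ge|P|+a\ge2M$.

Let $\Sigma$ be the stack $S(\max P)\cup\{\max P\}$. By (S1), $O$ consists of the first $\delta$ elements of $\Sigma$. Put $D=\Sigma\setminus O$. This set is disjoint from $S(s)$. By (S3) it contains the image of $\gamma_s$, so $|D|\ge b$. Lemma 6(b) gives
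$$\sum_{v\in S(s)\cup D}|B(v)|\le2n. \tag{3}$$

Define
$$J(j)=|[j]\setminus O|,\qquad J'(j)=|[j]\setminus\Sigma|,\qquad G(j)=\max(M-J(j),0).$$
The functions $J$ and $J'$ are nondecreasing, with increments at most 1, and $J'\le J$. Since $|S(s)|\le |P|$, Lemma 6(a) shows that an element $v$ of height $j$ satisfies
$$M-f(v)+|B(v)|\ \ge\ \begin{cases}G(j)&\text{if }v\in S(s),\\ \max(M-J'(j),0)&\text{if }v\in\Sigma.\end{cases} \tag{4}$$

Let $T$ consist of the first $M$ elements of $P\setminus O$, and put $k=|T\cap D|$. Then $T\subseteq[\delta+M]$, and $T$ is admissible by (S1). Every element of $D$ exceeds every element of $O$. Therefore
$$k\ge1\ \Longrightarrow\ T\cup O=[\delta+M]\ \text{ and }\ J'(\delta+M)=M-k. \tag{5}$$

**Case 1: $k\le a$ or $k\ge b$.** We estimate the deficits of the disjoint sets $T$, $S(s)$ and $D\setminus T$.

Let $v_1<\dots<v_q$ be the elements of $B(s)$ that $\gamma_s$ maps into $T$. They lie in $O$, hence outside $T$ and below $D$. By (S3), none of $v_1,\dots,v_{i-1}$ lies in $A(\gamma_s(v_i))$. Hence
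$$\mu(T)\ge\binom q2-\sum_{v\in T\cap D}|B(v)|.$$
For $0\le j<\delta+M$, exactly $G(j)$ elements of $T$ exceed $j$. Thus $\sum_{t\in T}t=\sum_{j=0}^{\delta+M-1}G(j)$, and Lemma 7 gives
$$\Delta(T)\ge\frac32M^2+\frac M2-e(T)-\sum_{j=0}^{\delta+M-1}G(j)+\binom q2-\sum_{v\in T\cap D}|B(v)|. \tag{6}$$

By (4),
$$\Delta(S(s))\ge\sum_{j=0}^{\delta+a-1}G(j)-\sum_{v\in S(s)}|B(v)|. \tag{7}$$

The set $D\setminus T$ has at least $b-q$ elements. Since $T\cap D$ is an initial part of $D$, the first $b-q$ of them have heights $\delta+k+i$ for $0\le i<b-q$. We claim that for these $i$,
$$\max\bigl(M-J'(\delta+k+i),0\bigr)\ge G(\delta+a+i).$$
If $k\le a$, this follows from $J'\le J$ and monotonicity. Otherwise $k\ge1$ and $k\ge b$. Then (5) gives $J'(\delta+k+i)\le\max(M-k,i)$, so the left side is at least $\min(k,M-i)\ge b-i$. On the other hand, $J(j)\ge j-\delta$ always gives
$$G(\delta+a+i)\le b-i\qquad(0\le i<b). \tag{8}$$
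This proves the claim. By (4) we obtain
$$\Delta(D\setminus T)\ge\sum_{j=\delta+a}^{\delta+M-q-1}G(j)-\sum_{v\in D\setminus T}|B(v)|. \tag{9}$$

Add (6), (7) and (9). All the terms $G(j)$ cancel except the last $q$, whose sum is at most $\binom{q+1}2$ by (8). Using (3), the inequality $q\le M$, and the induction hypothesis for $T$, we get
$$\Delta(I)\ge\frac32M^2+\frac M2-q-e(T)-2n\ \ge\ \kappa M^2-\frac{11}2M-2n.$$
Since $M\le n/2$, this proves (2).

**Case 2: $a<k<b$.** Put $z=M-k$ and $T'=T\setminus D$. By (5), $T'=[\delta+M]\setminus\Sigma$. This set has $z$ elements and is admissible by (S1). Counting as before, Lemma 7 gives
$$\Delta(T')\ge Mz+\frac{z^2}2-e(T')-\sum_{j=0}^{\delta+M-1}\bigl(z-J'(j)\bigr). \tag{10}$$

We claim that
$$J(\delta+i)\le J'(\delta+b+i)\qquad(0\le i<a).$$
If $[\delta+i]$ misses $D$, then $J(\delta+i)=J'(\delta+i)$, and the claim follows. Otherwise $[\delta+i]$ contains $O$, so $J(\delta+i)=i$. Since $[\delta+M]$ contains only $\delta+k$ elements of $\Sigma$, we have $J'(\delta+b+i)\ge b+i-k\ge i$. This proves the claim.

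Let $V$ consist of $A(s)$ and the first $\delta+b$ elements of $\Sigma$. It is disjoint from $T'$. The elements of $A(s)$ have heights $\delta+i$ for $0\le i<a$. So (3), (4) and the claim give
$$\Delta(V)\ge\sum_{j=0}^{\delta+M-1}\bigl(M-J'(j)\bigr)-2n.$$
Add this to (10) and apply the induction hypothesis to $T'$. The result is
$$\Delta(I)\ge M^2+\left(\tfrac12-c\right)z^2+k\delta-5z-2n.$$

The inequalities $a<k<b$ give $M<2b$ and $z<b$. Hence $\delta\ge b>(M+z)/3$, and
$$k\delta\ge\frac{M^2-z^2}3\ge\left(\tfrac12-c\right)(M^2-z^2).$$
Thus $\Delta(I)\ge\kappa M^2-5z-2n$. Since $z\le n/2$, this proves (2). ∎

## 4. Proof of Theorem 1(1)

Let $I$ be the set $N$ with the lexicographic order **reversed**. All inequalities between words below still refer to the usual lexicographic order.

Take $S(u)$ as in Section 2. If $u$ is a letter, let $P(u)$ and $B(u)$ be empty. Otherwise put
$$P(u)=\{t\in N:t>r(u)\},$$
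$$B(u)=\{v\in S(u):v>r(u),\ uv\in W\},\qquad \gamma_u(v)=r(u)\,v.$$
Then $A(u)=\{v\in S(u):v\le r(u)\}$.

We check that this is a stack system. Axiom (S1) is Lemma 4(a). The other axioms are trivial for letters, so fix $u$ with $|u|\ge2$ and write $m=r(u)$.

*The map $\gamma_u$.* Let $v\in B(u)$. The word $mv$ is Lyndon by (L1). It is a proper suffix of the obstruction $uv$, so it is an atom. It exceeds $m$, and it is not in $S(u)$ because $(mv)^-\ge m>u$. Thus $\gamma_u$ is an injection into $P(u)\setminus S(u)$.

*Axiom (S2).* Consider the words $r(v)$ for $v\in S(u)$ and the words $r(uv)$ for $v\in B(u)$. By Lemma 4(b) and (c), they are $|S(u)|+|B(u)|$ distinct atoms.

Those of the first kind exceed $m$ by Lemma 3. For the second kind, consider a proper nonempty suffix of $uv$. Either it is a suffix of $v$, and so is at least $v>m$. Or it is $pv$ with $p$ a proper nonempty suffix of $u$, and then $pv>p\ge m$.

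Hence $|P(u)|\ge|S(u)|+|B(u)|$. Since $|P(u)\cap S(u)|=|S(u)|-|A(u)|$, axiom (S2) follows.

*Axiom (S3).* Let $v\in B(u)$, and let $t$ be an atom with $m<t<mv$. Then $t=mq$ with $q$ nonempty. As $t$ is Lyndon, $q>t>m>u>v^-$. Thus $(mv)^-=mv^-<t$, that is, $mv\in S(t)$. Also, every element of $A(mv)$ is at most $r(mv)\le v$. In the reversed order, these are the two assertions of (S3).

*Axiom (S4).* If $v\in B(u)$, then $v\in S(m)$ by Lemma 4(a), so $l(mv)=m$ by Lemma 4(b). Thus $l$ takes the constant value $r(u)$ on the image of $\gamma_u$. If $u'\in S(u)$, then $r(u')\ne r(u)$ by Lemma 3. So the images of $\gamma_u$ and $\gamma_{u'}$ are disjoint.

Now write each $w\in W$ as $uv$ with $u=l(w)$, and count the three types in Lemma 4(b).

- If $v$ is a letter, then $v\ne x_1$. There are at most $(g-1)d$ such words.
- If $v\in U(u)\cap N$, then $w=l(v)v$. There are at most $d$ such words.
- If $v\in S(u)$, then $v\in A(u)\cup B(u)$. There are at most $e(I)$ such words.

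By Theorem 5, $|W|\le e(I)+gd\le cd^2+(g+5)d$. ∎

## 5. Proof of Theorem 1(2)

We first construct examples over a large alphabet, and then encode them in two letters.

Define $\ell_1=n_1=1$ and
$$\ell_{i+1}=\ell_i+n_i,\qquad n_{i+1}=n_i+\ell_{i+1}.$$
Thus $\ell_1,n_1,\ell_2,n_2,\dots$ is the Fibonacci sequence. In particular $|n_i-\varphi\ell_i|<1$ and $\ell_{i+1}\le3\ell_i$.

**Proposition 8.** *Let $m,k\ge1$ and $\ell=\ell_{m+1}$. Over an alphabet of $m+k$ letters there is a closed set with at most $(k+1)\ell$ elements and at least $k^2(c\ell^2-\ell)$ obstructions.*

*Proof.* Take letters $a_m<\dots<a_1$, and a set $Z$ of $k$ further letters, all greater than $a_1$. For $1\le i\le m$ define recursively
$$L_i=a_iY_1Y_2\cdots Y_{i-1},\qquad Y_i=\text{the prefix of }L_i^\infty\text{ of length }n_i.$$
The word $L_i$ has length $\ell_i$. It is Lyndon, because its first letter is strictly smaller than all its other letters.

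Let $Q$ be the set of all prefixes of $Y_1,\dots,Y_m$, including the empty word. Then $|Q|=1+\sum_i n_i=\ell$. Put
$$N=\{q\in Q:q\text{ is Lyndon}\}\ \cup\ \{qt:q\in Q,\ t\in Z\}.$$
All these words are Lyndon by (L2). The set $N$ contains every letter, and $|N|\le(k+1)\ell$.

*The set $N$ is closed.* The first letter of a Lyndon word is its smallest letter. So it suffices to show that a nonempty factor $q$ of $Y_i$ which begins with its smallest letter $a_j$ belongs to $Q$. We use induction on $i$.

If $j=i$, then $q$ starts at the beginning of a copy of $L_i$, so it is a prefix of $Y_i$. If $j<i$, then $q$ contains no $a_i$, so it is a factor of $Y_1\cdots Y_{i-1}$. It starts in some $Y_e$ with $j\le e<i$. It cannot reach a following block $Y_{e+1}$, whose first letter is $a_{e+1}<a_j$. Hence $q$ is a factor of $Y_e$, and the induction hypothesis applies.

*Obstructions.* Let $t,t'\in Z$, and let $q,q'$ be prefixes of the same $Y_i$ with
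$$1\le|q'|<|q|<|q'|+\ell_i. \tag{11}$$
We claim that $w=qtq't'$ is an obstruction. It is Lyndon because $qt<q't'$. It is not in $N$ because it has two letters from $Z$.

Suppose that a proper Lyndon factor of $w$ lies in neither $qt$ nor $q't'$. It has the form $stp$, where $s$ is a suffix of $q$ and $p$ is a nonempty prefix of $q't'$. It contains $a_i$, the smallest letter of $w$, so it begins with $a_i$. Therefore $s$ is a prefix of $Y_i$, and $\ell_i$ divides $|q|-|s|$.

If $s=q$, then $p$ is a prefix of $q'$, hence a border of $stp$. If $s\ne q$, then $|s|<|q'|$ by (11). So either $p$ is a prefix of $s$, or $p$ begins with $s$ followed by a letter smaller than $t$. In all cases $p<stp$, a contradiction. This proves the claim.

*Counting.* For a given $i$, the number of pairs $(q,q')$ satisfying (11) is
$$\sum_{e=1}^{\ell_i-1}(n_i-e)\ \ge\ \ell_in_i-\frac{\ell_i^2}2-n_i+\frac12 .$$
The relations $c\varphi^2=\frac12$ and $2c\varphi=1-2c$ give the identity
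$$\ell_in_i-\frac{\ell_i^2}2=c(\ell_{i+1}^2-\ell_i^2)-c(n_i-\varphi\ell_i)^2 .$$
So the number of pairs is at least $c(\ell_{i+1}^2-\ell_i^2)-n_i$. Summing over $i$ gives at least $c(\ell^2-1)-(\ell-1)\ge c\ell^2-\ell$ pairs. Each pair gives $k^2$ obstructions, and all of these are distinct. ∎

**Lemma 9.** *Let $N$ be a closed set over an alphabet of $h$ letters. Over $\{x<y\}$ there is a closed set with at most $|N|+2h+3$ elements and at least as many obstructions as $N$.*

*Proof.* Name the letters $1<\dots<h$, and define a monoid homomorphism by
$$\psi(i)=x(xy)^{h+1-i}y.$$
Call the words $\psi(i)$ *codewords*. They increase with $i$, and none is a prefix of another. Hence $\psi$ is strictly increasing on words.

In $\psi(w)$, the factor $xx$ occurs exactly at the starts of codewords. A nonempty suffix starting elsewhere begins with $xy$ or $y$, so it exceeds $\psi(w)$. It follows that $\psi(w)$ is Lyndon if and only if $w$ is.

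Every proper Lyndon factor of a codeword belongs to the closed set
$$E=\{x,y,xy\}\cup\{x(xy)^e,\ (xy)^ey:\ 1\le e\le h\}.$$

Now let $z$ be a Lyndon factor of $\psi(w)$ that crosses a boundary between codewords. It ends in $y$, so it contains the initial $xxy$ of a codeword. Being Lyndon, it must then begin with $xx$. Hence $z=\psi(u)p$, where $u$ is a nonempty factor of $w$ and $p$ is a proper prefix of a codeword. The word $p$ is a prefix of $x(xy)^\infty$, whereas $z$ begins with some $x(xy)^ey$. Thus $p<z$, which forces $p$ to be empty.

So every Lyndon factor of $\psi(w)$ lies in $E$ or is the image of a Lyndon factor of $w$. Therefore $\psi(N)\cup E$ is closed. Since $E$ contains no image under $\psi$, the map $\psi$ sends obstructions of $N$ injectively to obstructions of $\psi(N)\cup E$. ∎

**Proof of Theorem 1(2).** Put $d_0=d-g+2$. Adjoining an obstruction to a closed set gives a closed set and preserves all the other obstructions. By (L3), an obstruction always exists. Adjoining a new letter also preserves all obstructions.

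It therefore suffices to find a two-letter closed set with at most $d_0$ elements and at least $cd_0^2-O(d_0^{3/2})$ obstructions. We can then enlarge it to exactly $d_0$ elements, losing at most $d_0$ obstructions, and adjoin $g-2$ letters.

We may assume that $d_0$ is large. Choose $m$ so that $\ell=\ell_{m+1}$ satisfies $\sqrt{d_0}/3\le\ell\le\sqrt{d_0}$, and put $k=\lfloor d_0/(\ell+2)\rfloor-3$. Since $m\le\ell$, Proposition 8 and Lemma 9 give a two-letter closed set of size at most
$$(k+1)\ell+2(m+k)+3\le(k+3)(\ell+2)\le d_0.$$
We have $k\ell=d_0-O(\sqrt{d_0})$. So the number of obstructions is at least
$$k^2(c\ell^2-\ell)=cd_0^2-O(d_0^{3/2}).\qquad∎$$

## 6. The minimum number of relations

**Proof of the lower bound in Theorem 1(3).** If $N=X$, then all the words $x_ix_j$ with $i<j$ are obstructions.

Otherwise let $w$ be a longest atom. Then $N'=N\setminus\{w\}$ is closed, and its set of obstructions $W'$ contains $w$. Every other element of $W'$ lies in $W$. The smallest and largest atoms are $x_1$ and $x_g$, so $w$ has neighbours $u<w<v$ in $N$. By (L3), $uw$ and $wv$ belong to $W$. They do not belong to $W'$, since they contain $w$ properly. Hence
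$$|W|\ge|W'|+1. \tag{12}$$
Induction gives $|W|\ge\binom g2+d-g$.

For sharpness, put $m=d-g$ and take the closed set $N=X\cup\{x_1x_2^j:1\le j\le m\}$. Consider the following $\binom g2+m$ Lyndon words, none of which lies in $N$:
$$x_ix_j\ \ (i<j,\ (i,j)\ne(1,2)),\qquad x_1x_2^jx_1x_2^{j+1}\ \ (0\le j<m),\qquad x_1x_2^{m+1}.$$
A word that avoids them all is a nonincreasing word in $x_2,\dots,x_g$, followed by blocks $x_1x_2^j$ with nonincreasing exponents $j\le m$. It is thus a nonincreasing product of elements of $N$. If it is Lyndon, it lies in $N$ by (L1). So every obstruction contains a listed word, and hence equals it. ∎

This completes the proof of Theorem 1.

**Proof of Theorem 2.** Every node $(u,v)$ of the Christoffel tree has the following properties:

1. $u<v$ are Lyndon words.
2. Every proper nonempty suffix of $u$ is at least $v$.
3. $v^-$ is a prefix of $u^\infty$.
4. The letter-count vectors of $u$ and $v$ form a basis of $\mathbb Z^2$.

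They hold at the root and pass to both children. For property 3 at the child $(uv,v)$, note that $v^-$ is a prefix of $uv^-$, since both are prefixes of $u^\infty$.

A path set is obtained from $\{x,y\}$ by repeatedly inserting the product of two neighbours. It is therefore closed, by (L3). Its pairs of neighbours are those children of nodes of the path that are not themselves on the path.

*Sufficiency.* The argument extends the computation for Fibonacci words in [ZL, Example 2.3]. Let $N$ be a path set, and put $w_i=u_iv_i$ for $1\le i\le m$. Listed with repetitions, the atoms are
$$u_1\le\dots\le u_m<w_m<v_m\le\dots\le v_1 .$$
Up to $w_m$, each word is a prefix of the next. From $w_m$ on, each word has the next as a suffix.

By Lemma 4(b), an obstruction is a product $pq$ of atoms $p<q$. We show that it contains a product of neighbours. By (L3) it then equals that product, and so $|W|=d-1$.

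If $q\le w_m$, the successor of $p$ is a prefix of $q$. If $p\ge w_m$, the predecessor of $q$ is a suffix of $p$. Otherwise write $p=u_i$ and $q=v_j$ with $|i-j|$ minimal. We have $i\ne j$, because $pq\notin N$.

If $i<j$, minimality gives $u_{i+1}=w_i$ and $v_j=w_{j-1}$. A step of the path changes only one coordinate, so $j-1>i$. Thus $q$ begins with $u_{j-1}$, and hence with $u_{i+1}$, the successor of $p$. If $i>j$, the same argument shows that $p$ ends with $v_{j+1}$, the predecessor of $q$.

*Necessity.* Suppose $|W|=d-1$. Theorem 1(3) forces $g=2$. If $d=3$, then $N=\{x,xy,y\}$.

Let $d>3$, and remove a longest atom $w$ as above. By (12) and (L3), $|W'|=d-2$ and $W'$ consists of the products of neighbours in $N'$. By induction, $N'$ is a path set. Hence $w$ is the product of the two words of a child of some node $(u,v)$ of the path, and this child is not on the path.

If $(u,v)$ is the last node of the path, then $N$ is a path set. Otherwise $N$ contains both $uuv$ and $uvv$, and we derive a contradiction.

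The word $z=uuvv$ is Lyndon by (L1). Both of its letter counts are even. All pairs of neighbours in $N$ are nodes of the tree, so by property 4 the word $z$ is neither an atom nor a product of neighbours.

A proper Lyndon factor of $z$ lying in neither $uuv$ nor $uvv$ has the form $suvp$, where $s$ is a nonempty suffix of $u$ and $p$ is a nonempty prefix of $v$. If $s\ne u$, property 2 gives $suvp>s\ge v\ge p$, which is impossible. If $s=u$, then $p$ is a prefix of $v^-$, so it is a border of $uuvp$ by property 3. This is also impossible.

Hence $z$ is an obstruction distinct from the $d-1$ products of neighbours, a contradiction.

Finally, a path set determines its path, and there are $2^{d-3}$ downward paths from the root with $d-2$ nodes. ∎
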